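\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tha}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RM}{\mathscr R_M}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Carlson-Griffiths' theory via entropy]{Carlson-Griffiths' theory via the entropy of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Second Main Theorem on the geodesic balls of an arbitrary complete K\"ahler manifold. For equidimensional mappings the error term is $O(\log T_f(r))$, with no assumption on the source and no geometric term in the error. The same holds in all dimensions if the source is a Cartan-Hadamard manifold or has non-negative Ricci curvature. In general, and with the ramification term included, the geometry enters the error only through $\log\log$ of the volume of the ball, and an example shows that this is optimal.
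\end{abstract}

\maketitle

\section{Introduction}

Carlson, Griffiths and King \cite{CG,GK} extended Nevanlinna's Second Main Theorem to differentiably non-degenerate mappings from $\mathbb C^m$ into projective manifolds. Carne \cite{Carne} expressed Nevanlinna's functions through Brownian motion, and Atsuji \cite{At08,At18} used this to treat meromorphic functions on complete K\"ahler manifolds. Dong \cite{D20} then carried the Carlson-Griffiths theory over to such manifolds. His general theorem has an unspecified error term $\log C(o,r,\delta)$. Under non-positive sectional curvature he obtained the error $O(\log T_f(r)-\kappa(r)r^2+\delta\log r)$, where $(2m-1)\kappa(r)$ is the lower bound of the Ricci curvature on the geodesic ball of radius $r$. The best result we know in this setting is the following refinement. In both papers the source is replaced by its universal covering.

\begin{tha}[Dong \cite{D25}]
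Let $M$ be a simply connected complete K\"ahler manifold of non-positive sectional curvature, with Ricci form $\RM$. Let $L$ be a positive line bundle over a projective manifold $V$, let $D\in|L|$ have simple normal crossings, and let $f:M\to V$ be a differentiably non-degenerate meromorphic mapping. Then for any $\delta>0$
\begin{multline*}
T_f(r,L)+T_f(r,K_V)+T(r,\RM)\\
\le \overline N_f(r,D)+O\big(\log^+T_f(r,L)+r\sqrt{-\kappa(r)}+\delta\log r\big)
\end{multline*}
outside a set of finite Lebesgue measure.
\end{tha}

For non-negative Ricci curvature, Dong \cite{D26} works on domains built from the Green function or the heat kernel, and his defect relation requires a growth condition when $M$ is parabolic. Li \cite{Li} studies distance balls with a different characteristic function, weighted by the Levi form of the squared distance.

The purpose of this paper is to remove the curvature assumption and the geometric error from Theorem A. We keep geodesic balls and the Nevanlinna's functions of \cite{D20}, which are recalled in Section 3. Throughout:
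\begin{itemize}
\item $M$ is a connected complete non-compact K\"ahler manifold of dimension $m$, and $\Vol(r)$ is the volume of the geodesic ball of radius $r$ about a fixed point $o$;
\item $V$ is a projective manifold of dimension $n$, $1\le n\le m$, and $L$ is a holomorphic line bundle over $V$;
\item $D\in|L|$ is a reduced divisor with simple normal crossings, possibly zero, and $k\le n$ is the largest number of its components through one point;
\item $f:M\to V$ is a differentiably non-degenerate meromorphic mapping, $R_f$ is its ramification divisor, and $T_f(r)=T_f(r,\omega)$ for a Fubini-Study form $\omega$ on $V$.
\end{itemize}
Let $T_n(r,\RM)$ be the characteristic function of the sum of the $n$ smallest eigenvalues of $\RM$. It equals $T(r,\RM)$ if $m=n$, and it is at least $T(r,\RM)$ if $\Ric_M\le0$. For $m>n$ the term $T(r,\RM)$ cannot be used in general; see Example \ref{ex:scalar}.

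Our main result is the following Second Main Theorem.

\begin{theorem}\label{main}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $m=n$, with no further condition on $M$;
\item[(b)] $M$ is simply connected and has non-positive sectional curvature;
\item[(c)] $\Ric_M\ge0$;
\item[(d)] $\Ric_M\le0$, and $\Ric_M$ is negative definite at some point.
\end{enumerate}
Then for any $\ep>0$
\begin{multline*}
T_f(r,L)+T_f(r,K_V)+T_n(r,\RM)\\
\le\overline N_f(r,D)+\Big(n+\frac k2+\ep\Big)\log^+T_f(r)+O(1)
\end{multline*}
holds for $r>1$ outside a set of finite Lebesgue measure.
\end{theorem}

Case (b) is Theorem A with both $r\sqrt{-\kappa(r)}$ and $\delta\log r$ deleted. The next theorem needs none of (a)--(d), and it includes the ramification term.

\begin{theorem}\label{general}
For any $\ep>0$ and $0\le\beta\le1$,
\begin{align*}
&T_f(r,L)+T_f(r,K_V)+T_n(r,\RM)+N(r,R_f)-N_f(r,D)\\
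&\quad\le\Big(\frac{n+k}2+\ep\Big)\log^+T_f(r)+\Big(\frac n2+\ep\Big)\log^+\log^+\Vol(r)-n\beta\log r+O(1)
\end{align*}
holds for $r>1$ outside a set $E$ with $\int_Er^{-\beta}dr<\infty$. The same is true with $N(r,R_f)-N_f(r,D)$ replaced by $-\overline N_f(r,D)$.
\end{theorem}

The coefficient $(n+k)/2$ is the one known for $\mathbb C^n$; see \cite{LC}, and \cite{D20b} for non-positive curvature. By Bishop's inequality, the volume term is $O(1+\log^+(r\sqrt{|\kappa(r)|})+\log^+\log r)$. It cannot be removed from the ramified inequality:

\begin{theorem}\label{sharp}
For every $c<1/2$ there are a complete K\"ahler metric on the unit disc $M$ and a non-constant holomorphic mapping $f:M\to\mathbb P^1(\mathbb C)$, with $T_f(r)$ bounded, such that for all large $r$
$$T_f(r,K_{\mathbb P^1(\mathbb C)})+T(r,\RM)+N(r,R_f)\ge c\log\log\Vol(r)\longrightarrow\infty .$$
\end{theorem}

So the coefficient $n/2$ in Theorem \ref{general} is optimal for $m=n=1$. One case is left open: if $m>n$ and none of (b)--(d) holds, we do not know whether the volume term can be dropped from the truncated inequality.

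For $L>0$, put
$$\Theta_f(D)=1-\limsup_{r\to\infty}\frac{\overline N_f(r,D)}{T_f(r,L)},\qquad
\overline{\left[\frac{c_1(K_V^*)}{c_1(L)}\right]}=\inf\{s:\ sc_1(L)+c_1(K_V)>0\}.$$

\begin{cor}[Defect relation]\label{defect}
Let $L>0$. Assume one of {\rm(a)--(d)}, or
\begin{enumerate}
\item[(e)] $\log^+\log^+\Vol(r)\le a\log r+o(T_f(r))$ for some $a<2$.
\end{enumerate}
Then
$$\Theta_f(D)\le\overline{\left[\frac{c_1(K_V^*)}{c_1(L)}\right]}+\limsup_{r\to\infty}\frac{-T_n(r,\RM)}{T_f(r,L)}.$$
In particular, the Carlson-Griffiths defect relation holds with no growth condition on $f$ if $\Ric_M\ge0$, or if $m=n$ and the scalar curvature of $M$ is non-negative.
\end{cor}

Condition (e) holds whenever $\Ric_M$ is bounded below. For mappings that omit $D$, related statements come from the Schwarz lemmas of Yau \cite{Y78} and Mok-Yau \cite{MY}. We also obtain a Logarithmic Derivative Lemma on every $M$ (Theorem \ref{ldl}).

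The proofs of Theorem A and its predecessors estimate the harmonic measure and the Green function separately, by comparison theorems. We instead compare them with each other. The cost is the derivative of
$$H(s)=-\mathbb E_o\big[\log g_R(o,X_{\tau_s})\big],$$
which we call the entropy, by analogy with \cite{Kai,BHM}. The comparison (Lemma \ref{key}) is a one-sided substitute for Hadamard's variational formula, and needs no regularity of the spheres. Any integrable weight on $M$ gives a bound for $H$. A radial weight gives Theorem \ref{general}. For Theorem \ref{main} we take as weight the squared norm of an $L^2$ holomorphic $m$-form with values in a line bundle, supplied by Demailly's estimate \cite{Dem}. This bounds $H$ by the curvature term of the Second Main Theorem itself, together with $T_f(r)$. The idea of playing integrable holomorphic forms against scalar curvature goes back to Yau \cite{Y76}.

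\section{Preliminaries}

The letter $C$ denotes positive constants independent of $r$. We write
$$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial,\qquad \alpha=\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar j}dz_i\wedge d\bar z_j,\qquad \Delta=4\sum g^{i\bar j}\partial_i\bar\partial_j,$$
and $dv$ for the Riemannian volume. The trace of a $(1,1)$-current $\eta$ of order zero is the measure $\tr\eta=\frac{\pi^m}{(m-1)!}\eta\wedge\alpha^{m-1}$. We identify a function $u$ with the measure $u\,dv$, so that $\tr dd^c\varphi=\frac14\Delta\varphi$.

\subsection{Brownian motions}

We refer to \cite{Bass,Gri} for this subsection. Let $\rho$ be the distance from $o$, and put $B(r)=\{\rho<r\}$ and $S(r)=\{\rho=r\}$. Since $|\nabla\rho|=1$ almost everywhere, the co-area formula reads $dv=dA_s\,ds$, where $A_s$ is the $(2m-1)$-dimensional Hausdorff measure on $S(s)$.

Let $X_t$ be the Brownian motion generated by $\Delta/2$ and let $\tau_r$ be its exit time from $B(r)$. The harmonic measure $\pi_r$ is the law of $X_{\tau_r}$ when $X_0=o$. It does not charge polar sets, such as proper analytic subsets.

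Let $g_r(x,y)$ be the Green function of $\Delta/2$ for $B(r)$, that is, the time integral of the Dirichlet heat kernel, extended by zero. It is symmetric and positive definite. Put $g_\infty=\lim_{r\to\infty}g_r$; we use $g_\infty$ only when it is finite off the diagonal. For $s<R\le\infty$, the strong Markov property and superharmonicity give
\begin{align}
\mathbb E_x\big[g_R(o,X_{\tau_s})\big]&=g_R(o,x)-g_s(o,x),&& x\in B(s)\setminus\{o\},\label{hunt}\\
\int g_R(x,y)\,d\pi_s(y)&\le g_R(o,x),&& x\in M.\label{super}
\end{align}

\subsection{Curvatures}

Let $\RM=-dd^c\log\det(g_{i\bar j})$, and let $\lambda_1\le\dots\le\lambda_m$ be its eigenvalues with respect to $\alpha$. Put $\Ric_n=\lambda_1+\dots+\lambda_n$. Then
\begin{equation}\label{eig}
\tr\RM=\Ric_m\ge\frac mn\Ric_n .
\end{equation}

\begin{lemma}\label{bochner}
If $\vartheta\not\equiv0$ is a holomorphic $n$-form on a connected open subset of $M$, then $\log\|\vartheta\|^2$ is quasi-plurisubharmonic and $\tr dd^c\log\|\vartheta\|^2\ge\Ric_n$.
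\end{lemma}

\begin{proof}
Let $\Theta$ be the Chern curvature of $\bigwedge^nT^*M$, multiplied by $\sqrt{-1}/2\pi$. The Cauchy-Schwarz inequality gives, for $\delta>0$,
$$dd^c\log(\|\vartheta\|^2+\delta)\ge-\frac{\langle\Theta\vartheta,\vartheta\rangle}{\|\vartheta\|^2+\delta}.$$
Since $M$ is K\"ahler, the trace of the curvature of $TM$ is the Ricci endomorphism. Hence the eigenvalues of $-\tr\Theta$ are the sums $\lambda_{i_1}+\dots+\lambda_{i_n}$ with $i_1<\dots<i_n$, and each is at least $\Ric_n$. Let $\delta\to0$.
\end{proof}

\subsection{Square integrable holomorphic forms}

We use the following special case of \cite[Th\'eor\`eme 5.1]{Dem}. \emph{Let a holomorphic line bundle over the complete K\"ahler manifold $M$ carry a singular Hermitian metric with plurisubharmonic local weights. Let $\gamma$ be a smooth $\bar\partial$-closed $(m,1)$-form with values in this bundle, compactly supported in an open set where the metric is smooth and has positive definite curvature. Then $\bar\partial u=\gamma$ has a solution with $\int_M\|u\|^2dv<\infty$.} It has the following standard consequence.

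\begin{lemma}\label{L2}
Let $P\to M$ be a holomorphic line bundle with a singular Hermitian metric whose local weights are plurisubharmonic. Assume that the metric is smooth, and its curvature $\theta$ is positive definite, on some non-empty open set. Then for some $p\ge1$ there is a holomorphic section $\zeta\not\equiv0$ of $K_M\otimes P^{\otimes p}$ with $\int_M\|\zeta\|^2dv<\infty$.
\end{lemma}

\begin{proof}
In that open set take a coordinate ball centered at $x_0$, a holomorphic frame $e$ of $P$, and a cut-off function $\chi$ equal to $1$ near $x_0$. Put $\varphi=m\chi\log|z|^2$. For large $p$, the current $p\theta+dd^c\varphi$ is positive on $M$ and dominates $\alpha$ near the support of $\chi$. Let $\zeta_0=\chi\,dz_1\wedge\dots\wedge dz_m\otimes e^{\otimes p}$, and solve $\bar\partial u=\bar\partial\zeta_0$ with $\int\|u\|^2e^{-\varphi}dv<\infty$. Then $u$ is holomorphic near $x_0$, and $u(x_0)=0$ because $|z|^{-2m}$ is not integrable. Since $\varphi$ is bounded above, $\zeta=\zeta_0-u$ is as required.
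\end{proof}

\section{First Main Theorem}

\subsection{Jensen formula}

To avoid conditions at $o$, we count from radius $1$. For $1\le r<R$ set
$$G_r(x)=\int g_R(x,y)\,d(\pi_1-\pi_r)(y).$$
This function does not depend on $R$. It is bounded, non-negative, non-decreasing in $r$, and supported in $\overline{B(r)}$. It equals $g_r(o,x)-g_1(o,x)$ outside $S(1)\cup S(r)\cup\{o\}$. For a locally integrable function $u$ and a $(1,1)$-current $\eta$ of order zero, define
$$T(r,u)=\int G_ru\,dv=\mathbb E_o\Big[\int_{\tau_1}^{\tau_r}u(X_t)\,dt\Big],\qquad T(r,\eta)=\int G_r\tr\eta .$$
If $u\ge0$, then $T(r,u)$ is non-decreasing and left-continuous in $r$, because $\tau_r$ is.

\begin{lemma}\label{jensen}
Let $\varphi$ be locally a difference of plurisubharmonic functions, neither identically $-\infty$. Then $\varphi$ is $\pi_r$-integrable, and
$$T(r,dd^c\varphi)=\frac12\int\varphi\,d\pi_r-\frac12\int\varphi\,d\pi_1 .$$
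\end{lemma}

\begin{proof}
Fix $R>r$. Outside a polar set, the Riesz decomposition on $B(R)$ gives $\varphi=h-\frac12\int_{B(R)}g_R(\cdot,x)\Delta\varphi(dx)$ with $h$ harmonic. The function $x\mapsto\int g_R(x,y)d\pi_r(y)$ is bounded, by \eqref{super} and its continuity near $o$. So we may integrate against $\pi_r-\pi_1$ and apply Fubini's theorem.
\end{proof}

\subsection{Nevanlinna's functions}

Embed $V$ in $\mathbb P^N(\mathbb C)$ and let $\omega$ be the restriction of the Fubini-Study form. Locally $f=[F_0:\dots:F_N]$, where the common zero set of the holomorphic functions $F_i$ is the indeterminacy set $I$, of codimension at least $2$. These representations define a line bundle $f^*\mathcal O(1)$ over $M$, with local weights $\log\|F\|^2$ and curvature current $f^*\omega$.

If $\varphi$ is quasi-plurisubharmonic on $V$, then $\varphi\circ f+C\log\|F\|^2$ is plurisubharmonic off $I$, and so extends across $I$. Thus Lemma \ref{jensen} applies to $\varphi\circ f$. Closed positive $(1,1)$-currents have no mass on $I$, so identities between their differences may be checked on $M\setminus I$.

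For a smooth metric $h$ on $L$, put $T_f(r,L)=T(r,f^*c_1(L,h))$. A change of $h$ changes it by $O(1)$, and
\begin{equation}\label{compare}
|T_f(r,L)|\le CT_f(r),\qquad\text{where }T_f(r)=T(r,f^*\omega).
\end{equation}
When $L>0$ we take $h$ with positive curvature. For a divisor $Z$ on $M$ put $N(r,Z)=T(r,[Z])$. With $\sigma_D$ the canonical section of $D$, set
\begin{gather*}
N_f(r,D)=N(r,f^*D),\qquad \overline N_f(r,D)=N(r,\operatorname{Supp}f^*D),\\
m_f(r,D)=\int\log\frac1{\|\sigma_D\circ f\|}\,d\pi_r,\qquad T_n(r,\RM)=T(r,\Ric_n).
\end{gather*}
Whenever the functions of \cite{D20} are finite, they differ from these by constants, apart from countably many $r$. Lemma \ref{jensen} and the Poincar\'e-Lelong formula give the First Main Theorem
\begin{equation}\label{fmt}
T_f(r,L)=m_f(r,D)+N_f(r,D)+O(1).
\end{equation}

\section{Calculus Lemma}

\subsection{Entropy of the harmonic measure}

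Fix $1<R\le\infty$ such that $g=g_R(o,\cdot)$ is finite off $o$. It is positive and smooth on $B(R)\setminus\{o\}$. Define
$$H(s)=-\int\log g\,d\pi_s,\qquad 0<s<R.$$

\begin{lemma}\label{key}
The function $H$ is non-decreasing. For almost every $s\in(0,R)$, all Borel functions $\phi\ge0$ satisfy
\begin{equation}\label{keyineq}
\Big(\int\phi\,d\pi_s\Big)^2\le\frac12H'(s)\int_{S(s)}\phi^2g\,dA_s .
\end{equation}
\end{lemma}

\begin{proof}
Let $s<t<R$ and $x\in S(s)$. By \eqref{hunt} and Jensen's inequality,
$$\mathbb E_x\big[-\log g(X_{\tau_t})\big]\ge-\log\big(g(x)-g_t(o,x)\big)\ge-\log g(x)+\frac{g_t(o,x)}{g(x)}.$$
Integrating against $\pi_s$ and using the strong Markov property, we get
\begin{equation}\label{incr}
H(t)-H(s)\ge\int\frac{g_t(o,x)}{g(x)}\,d\pi_s(x)\ge0 .
\end{equation}

Put $\nu=g^{-1/2}\pi_s$. We have $2(g(x)g(y))^{-1/2}\le g(x)^{-1}+g(y)^{-1}$. So the symmetry of $g_t$, \eqref{super} and \eqref{incr} yield
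$$\iint g_t\,d\nu\,d\nu\le\iint\frac{g_t(x,y)}{g(x)}\,d\pi_s(y)\,d\pi_s(x)\le H(t)-H(s).$$
For $\psi\in\mathscr C_c^\infty(B(t))$, the $g_t$-potential of $-\frac12\Delta\psi\,dv$ is $\psi$. The signed measure $\nu+\frac12\Delta\psi\,dv$ has non-negative $g_t$-energy, and expanding this energy gives
\begin{equation}\label{dirichlet}
2\int\psi\,d\nu\le\frac12\int|\nabla\psi|^2dv+H(t)-H(s).
\end{equation}
By approximation, uniformly and in energy, \eqref{dirichlet} holds for all Lipschitz functions on $M$ that vanish outside $B(t)$.

Let $\phi\in\mathscr C_c^\infty(B(R)\setminus\{o\})$ be real, and take
$$t=s+\delta,\qquad \psi=\phi\sqrt g\,\min\{\delta,(t-\rho)^+\}.$$
Then $\int\psi\,d\nu=\delta\int\phi\,d\pi_s$. Almost everywhere on $B(t)$ we have $|\nabla\psi|\le|\phi|\sqrt g\,\mathbf 1_{\{s<\rho<t\}}+C\delta$. Hence, as $\delta\to0$,
$$\int|\nabla\psi|^2dv\le\int_s^{s+\delta}\Big(\int\phi^2g\,dA_y\Big)dy+o(\delta).$$
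Divide \eqref{dirichlet} by $\delta$ and let $\delta\to0$. For almost every $s$ we obtain
\begin{equation}\label{linear}
2\int\phi\,d\pi_s\le\frac12\int\phi^2g\,dA_s+H'(s).
\end{equation}

Outside one null set of radii, $A_s$ is finite and \eqref{linear} holds for a countable family of $\phi$ that is uniformly dense in $\mathscr C_c(B(R)\setminus\{o\})$. For such $s$ it extends to all continuous functions on $S(s)$. It then extends to all bounded Borel functions, by density in $L^2(\pi_s+A_s)$. Replacing $\phi$ by $\lambda\phi$ and optimizing in $\lambda$ gives \eqref{keyineq} for bounded $\phi$; the case $\phi=1$ shows that $H'(s)>0$. Monotone convergence gives the general case.
\end{proof}

On a rotationally symmetric manifold, \eqref{keyineq} is an equality for constant $\phi$.

\subsection{Calculus Lemma}

Call a function $W:(1,\infty)\to[0,\infty)$ \emph{admissible} if there is a Borel function $w\ge0$ on $M$ such that $\log w$ is $\pi_r$-integrable for each $r>1$, and
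$$\int_Mw\,dv<\infty,\qquad -\int\log w\,d\pi_r\le W(r)\quad(r>1).$$

\begin{lemma}[Calculus Lemma]\label{calculus}
Let $W$ be admissible. Let $u\ge0$ be a locally integrable Borel function which does not vanish almost everywhere outside $B(1)$. Then for any $\ep>0$ and $0\le\beta\le1$,
$$2\log\int\sqrt u\,d\pi_r\le(1+\ep)\log^+T(r,u)+(1+\ep)\log^+W(r)-2\beta\log r+O(1)$$
holds for $r>1$ outside a set $E$ with $\int_Er^{-\beta}dr<\infty$.
\end{lemma}

\begin{proof}
We may assume $\ep<1$. Write $F(r)=T(r,u)$ and $F(\infty)=\lim_{r\to\infty}F(r)$. Choose $r_0$ and a compact set $K\subset B(r_0)\setminus\overline{B(1)}$ with $\int_Ku\,dv>0$. Harnack's inequality on the connected set $B(r_0)\setminus\{o\}$ gives
\begin{equation}\label{harnack}
\max_{S(1)}g_R(o,\cdot)\le C\min_Kg_R(o,\cdot)\le C'F(R),\qquad r_0\le R\le\infty .
\end{equation}
In particular, $g_\infty(o,\cdot)$ is finite off $o$ if $F$ is bounded.

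Choose $j_0\ge1$ with $F(r_0)\le2^{j_0}$. For $j\ge j_0$ put $R_j=\sup\{r:F(r)\le2^j\}$, and put $R_{j_0-1}=1$. The intervals $J_j=(R_{j-1},R_j)$, some of which may be empty, cover $(1,\infty)$ up to a countable set. By left-continuity $F(R_j)\le2^j$, and
\begin{equation}\label{dyadic}
2^j\le2F(s)+2^{j_0},\qquad s\in J_j .
\end{equation}

Fix $j$ with $J_j\ne\emptyset$, and let $g$ and $H$ be those of Lemma \ref{key} for $R=R_j$. On $[1,R_j)$ define
$$Y(s)=H(s)-H(1)+1\ge1,\qquad a(s)=\int ug\,dA_s .$$
Then $\int_1^{R_j}a(s)ds\le2^j$ and $\int_1^{R_j}Y'Y^{-1-\ep}ds\le1/\ep$. Therefore
\begin{equation}\label{good}
a(s)\le2^{(1+\ep)j}s^{-\beta},\qquad Y'(s)\le2^{\ep j}Y(s)^{1+\ep}s^{-\beta}
\end{equation}
hold on $J_j$ outside a set $E_j$ with $\int_{E_j}s^{-\beta}ds\le(1+1/\ep)2^{-\ep j}$. We add to $E_j$ the null set of Lemma \ref{key}. Let $w$ be a weight for $W$. The set $E_0=\{s>1:\int w\,dA_s>1\}$ has finite Lebesgue measure. Let $E$ be the union of $E_0$, the $E_j$ and the endpoints $R_j$. Then $\int_Es^{-\beta}ds<\infty$.

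Let $s\in J_j\setminus E$. First apply \eqref{keyineq} to $\phi=\sqrt{w/g}$. With Jensen's inequality, this gives
$$H(s)-W(s)\le\int\log\frac wg\,d\pi_s\le2\log\int\sqrt{\frac wg}\,d\pi_s\le\log Y'(s).$$
By \eqref{harnack} we have $-H(1)\le Cj$. Together with \eqref{good}, we get $Y(s)\le W(s)+Cj+2\log Y(s)$. Hence
$$Y(s)\le2W(s)+Cj,$$
with constants independent of $j$ and $s$. Next apply \eqref{keyineq} to $\phi=\sqrt u$:
$$\Big(\int\sqrt u\,d\pi_s\Big)^2\le Y'(s)a(s)\le2^{(1+2\ep)j}\big(2W(s)+Cj\big)^{1+\ep}s^{-2\beta}.$$
Take logarithms, and use \eqref{dyadic} and $j^{1+\ep}\le C2^{\ep j}$. This proves the lemma with $3\ep$ in place of $\ep$.
\end{proof}

\subsection{Estimates of the entropy}

\begin{lemma}\label{weights}
{\rm(i)} The function $2\log^+\Vol(r)$ is admissible.

{\rm(ii)} Let $P$ and $\theta$ be as in Lemma \ref{L2}. Then for some $C$, the function
$$C\big(1+T(r,\theta)+\max\{0,-T_n(r,\RM)\}\big)$$
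is admissible.
\end{lemma}

\begin{proof}
(i) Take $w=\Vol(\max\{\rho,1\})^{-2}$. It is integrable because $\int_1^\infty\Vol'/\Vol^2\le1/\Vol(1)$.

(ii) Take $w=\|\zeta\|^2$, with $\zeta$ given by Lemma \ref{L2}. By the Poincar\'e-Lelong formula, $dd^c\log w\ge\RM-p\theta$. Lemma \ref{jensen} and \eqref{eig} give
\begin{align*}
-\frac12\int\log w\,d\pi_r&\le pT(r,\theta)-T(r,\RM)+O(1)\\
&\le pT(r,\theta)-\frac mnT_n(r,\RM)+O(1).\qedhere
\end{align*}
\end{proof}

\section{Second Main Theorem}

\subsection{The basic inequality}

Put
$$\Lambda(r)=T_f(r,L)+T_f(r,K_V)+T_n(r,\RM).$$
For local coordinates $y_1,\dots,y_n$ on $V$, the ramification divisor $R_f$ is the divisorial part of the zero locus of $f^*(dy_1\wedge\dots\wedge dy_n)$, counted with multiplicities and extended across $I$. If locally $D=\{y_1\cdots y_l=0\}$, then the pull-back of $dy_1\wedge\dots\wedge dy_n/(y_1\cdots y_l)$ has at most simple poles. Hence $f^*D-R_f\le\operatorname{Supp}f^*D$, and so
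\begin{equation}\label{trunc}
N_f(r,D)-N(r,R_f)\le\overline N_f(r,D).
\end{equation}

\begin{theorem}\label{basic}
Let $W$ be admissible. For any $\ep>0$ and $0\le\beta\le1$,
\begin{align*}
\Lambda(r)+N(r,R_f)-N_f(r,D)\le{}&\Big(\frac{n+k}2+\ep\Big)\log^+T_f(r)\\
&+\Big(\frac n2+\ep\Big)\log^+W(r)-n\beta\log r+O(1)
\end{align*}
holds for $r>1$ outside a set $E$ with $\int_Er^{-\beta}dr<\infty$.
\end{theorem}

\begin{proof}
We follow the method of singular volume forms of \cite{CG}. Assume $\ep<1$. Let $D_j$ be the components of $D$ and $\sigma_j$ their canonical sections. Choose smooth metrics such that $\ell_j:=-\log\|\sigma_j\|^2\ge1$, and give $L$ the product metric. Give $K_V$ the metric induced by $\omega$. Define $\Phi$ and $\xi$ by
$$\Phi=\frac{\omega^n}{\prod_j\|\sigma_j\|^2},\qquad f^*\Phi\wedge\alpha^{m-n}=\xi\,\alpha^m .$$

\emph{Step 1: a lower bound.} Fix a rational $n$-form $\Omega\not\equiv0$ on $V$. Up to a constant factor,
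$$\xi=\frac{\|f^*\Omega\|^2}{\big(\|\Omega\|^2\prod_j\|\sigma_j\|^2\big)\circ f}.$$
Locally on $M$ we have $f^*\Omega=h\vartheta$, where $h$ is a meromorphic function and $\vartheta$ is a holomorphic $n$-form whose zero set has codimension at least $2$. So Lemma \ref{jensen} applies to $\log\xi$. Since $R_f=(h)-f^*(\Omega)$, the Poincar\'e-Lelong formula gives
$$dd^c\log\xi=f^*c_1(L)+f^*c_1(K_V)+[R_f]-[f^*D]+dd^c\log\|\vartheta\|^2 .$$
By Lemmas \ref{bochner} and \ref{jensen},
\begin{equation}\label{lower}
\Lambda(r)+N(r,R_f)-N_f(r,D)\le\frac12\int\log\xi\,d\pi_r+O(1).
\end{equation}

\emph{Step 2: an auxiliary metric.} On $V\setminus D$ put
$$\omega_\ep=\omega+\sum_j\ell_j^{-1-\ep}d\ell_j\wedge d^c\ell_j,\qquad \varphi=-\frac1{\ep(1-\ep)}\sum_j\ell_j^{1-\ep}\le0 .$$
There $dd^c\ell_j$ is the restriction of a smooth form on $V$, and
$$-dd^c\ell_j^{1-\ep}=\ep(1-\ep)\ell_j^{-1-\ep}d\ell_j\wedge d^c\ell_j-(1-\ep)\ell_j^{-\ep}dd^c\ell_j .$$
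Hence $C\omega+dd^c\varphi\ge\omega_\ep$ on $V\setminus D$. As $\varphi$ is bounded above, it extends to a $C\omega$-plurisubharmonic function on $V$. Let $u=\tr f^*\omega_\ep$ outside $I\cup f^{-1}(D)$, and $u=0$ on this set. The positive current $Cf^*\omega+dd^c(\varphi\circ f)$ has trace at least $u$. So $u$ is locally integrable, and Lemma \ref{jensen} with $\varphi\le0$ gives
\begin{equation}\label{Tu}
T(r,u)\le CT_f(r)+O(1).
\end{equation}
Also $u\ge\tr f^*\omega>0$ on a dense open set, so Lemma \ref{calculus} applies to $u$.

\emph{Step 3: an upper bound.} Let a point of $V$ lie exactly on $D_1,\dots,D_l$, and choose coordinates near it with $D_j=\{y_j=0\}$ for $j\le l$. Then $\partial\ell_j+dy_j/y_j$ is smooth. So the form
$$|y_1\cdots y_l|^2\,\omega^{n-l}\wedge\bigwedge_{j\le l}(d\ell_j\wedge d^c\ell_j)$$
extends continuously and is positive at the point. Expanding $\omega_\ep^n$ and using the compactness of $V$, we get $\Phi\le C\omega_\ep^n\prod_j\ell_j^{1+\ep}$.

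Near each point of $V$, all but at most $k$ of the $\ell_j$ are bounded. Thus $\prod_j\ell_j\le C(1+\sum_j\ell_j)^k$. Since $0\le f^*\omega_\ep\le u\alpha$, it follows that
\begin{equation}\label{pointwise}
\xi\le C\,u^n\Big(1+\sum_j\ell_j\circ f\Big)^{k(1+\ep)}
\end{equation}
outside $I\cup f^{-1}(D)$. By \eqref{fmt} and \eqref{compare},
\begin{equation}\label{prox}
\int\sum_j\ell_j\circ f\,d\pi_r=2m_f(r,D)\le CT_f(r)+O(1).
\end{equation}
The concavity of the logarithm now gives
$$\frac12\int\log\xi\,d\pi_r\le n\log\int\sqrt u\,d\pi_r+\frac{k(1+\ep)}2\log^+T_f(r)+O(1).$$
Combine this with \eqref{lower}, \eqref{Tu} and Lemma \ref{calculus}, and rename $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Theorem \ref{basic} with Lemma \ref{weights}(i). The last assertion follows from \eqref{trunc}.
\end{proof}

\subsection{Removal of the geometric error}

Set
$$Q(r)=T_f(r)+\max\{0,-T_n(r,\RM)\}.$$

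\begin{lemma}\label{Q}
In each of the cases {\rm(a)--(d)}, the function $C(1+Q(r))$ is admissible for some $C$. Moreover, $\log r\le C(1+Q(r))$ outside a set of finite logarithmic measure.
\end{lemma}

\begin{proof}
We first find an admissible function in each case.

In case (a), apply Lemma \ref{weights}(ii) to $P=f^*\mathcal O(1)$ and $\theta=f^*\omega$. This current is smooth and positive definite wherever $f$ is locally biholomorphic, and $T(r,\theta)=T_f(r)$. So $C(1+Q)$ is admissible.

In case (d), take $P=K_M$ and $\theta=-\RM$. By \eqref{eig} we have $T(r,\theta)\le\frac mnQ(r)$, so again $C(1+Q)$ is admissible.

In case (b), the function $\rho^2$ is smooth and $\log\rho$ is plurisubharmonic, by the Hessian comparison theorem \cite{GW}. So $\log(1+\rho^2)$ is smooth and plurisubharmonic, and it is strictly plurisubharmonic near $o$. Use it as a weight on the trivial bundle $P$. Then $T(r,\theta)\le\log r$ by Lemma \ref{jensen}, so $C(1+Q+\log r)$ is admissible.

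In case (c), Bishop's inequality and Lemma \ref{weights}(i) show that $C(1+\log r)$ is admissible.

Thus $W=C(1+Q+\log r)$ is admissible in all four cases. Apply Theorem \ref{basic} with this $W$, with $D=0$ and with $\beta=1$. By \eqref{compare} and $N(r,R_f)\ge0$,
$$n\log r\le CQ(r)+C\log\big(2+Q(r)+\log r\big)+O(1)$$
outside a set $E$ of finite logarithmic measure. This proves the second assertion.

In cases (b) and (c), $\Ric_n$ has a fixed sign, so $Q$ is non-decreasing. For large $r$ the interval $[r/2,r]$ is not contained in $E$. Hence $\log r\le C(1+Q(r))$ for all $r>1$, and the first assertion follows in these cases too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{basic} with $W=C(1+Q)$ and $\beta=0$, and use \eqref{trunc}. Outside a set of finite Lebesgue measure,
$$\Lambda(r)\le\overline N_f(r,D)+\Big(\frac{n+k}2+\ep\Big)\log^+T_f(r)+\Big(\frac n2+\ep\Big)\log^+Q(r)+O(1).$$
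If $\Lambda(r)\le0$, the assertion holds at $r$ because $\overline N_f(r,D)\ge0$. If $\Lambda(r)>0$, then
$$-T_n(r,\RM)<T_f(r,L)+T_f(r,K_V)\le CT_f(r),$$
so $Q(r)\le CT_f(r)$. The inequality above then gives the assertion, with $2\ep$ in place of $\ep$.
\end{proof}

\subsection{Defect relation}

\begin{proof}[Proof of Corollary \ref{defect}]
Since $L>0$, the functions $T_f(r,L)$ and $T_f(r)$ are comparable. Let $\gamma$ be the upper limit in the statement. We may assume $\gamma<\infty$, so that $Q(r)\le CT_f(r)$ for large $r$. We claim that $T_f(r)\to\infty$ and that
\begin{equation}\label{weak}
\Lambda(r)\le\overline N_f(r,D)+o(T_f(r))
\end{equation}
on an unbounded set of radii.

In cases (a)--(d), this follows from Lemma \ref{Q} and Theorem \ref{main}. In case (e), use Theorem \ref{general} with $\beta=1$, and with $\ep$ so small that $c:=n-(\frac n2+\ep)a>0$. Its right-hand side is then at most
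$$C\log^+T_f(r)+o(T_f(r))-c\log r+O(1).$$
Taking $D=0$ gives $c\log r\le CT_f(r)+O(1)$ on an unbounded set, so $T_f(r)\to\infty$. Taking the given $D$ yields \eqref{weak}.

If $sc_1(L)+c_1(K_V)>0$, then $T_f(r,K_V)\ge-sT_f(r,L)-O(1)$. Dividing \eqref{weak} by $T_f(r,L)$, we obtain $1-\Theta_f(D)\ge1-s-\gamma$, as required. In the two special cases of the statement we have $\Ric_n\ge0$, and hence $\gamma\le0$.
\end{proof}

\subsection{Logarithmic Derivative Lemma}

\begin{theorem}\label{ldl}
Let $\psi$ be a non-constant meromorphic function on $M$. For any $\ep>0$,
$$\int\log^+\frac{\|\nabla\psi\|}{|\psi|}\,d\pi_r\le(1+\ep)\log^+T_\psi(r)+\Big(\frac12+\ep\Big)\log^+\log^+\Vol(r)+O(1)$$
holds for $r>1$ outside a set of finite Lebesgue measure.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{basic}, take $f=\psi$, $V=\mathbb P^1(\mathbb C)$ and $D=\{0,\infty\}$, so that $n=k=1$. Then $\xi$ is comparable to $\|\nabla\psi\|^2/|\psi|^2$. By \eqref{pointwise}, \eqref{prox} and concavity,
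$$\frac12\int\log^+\xi\,d\pi_r\le\log\Big(1+\int\sqrt u\,d\pi_r\Big)+\frac{1+\ep}2\log^+T_\psi(r)+O(1).$$
Conclude by \eqref{Tu}, Lemma \ref{weights}(i) and Lemma \ref{calculus} with $\beta=0$.
\end{proof}

\section{Sharpness}

We first look at the curvature term.

\begin{example}
Let $f:M\to V$ be the universal covering of a compact curve of genus at least $2$, with the hyperbolic metrics, and let $D=0$. Then $T_f(r,K_V)+T(r,\RM)=O(1)$, while $T_f(r,K_V)$ is unbounded and comparable to $T_f(r)$. So the term $T(r,\RM)$ in Theorem \ref{main} can be neither omitted nor multiplied by a constant less than $1$.
\end{example}

\begin{example}\label{ex:scalar}
Let $M=\mathbb C\times\mathbb P^1(\mathbb C)$ with the product of the flat and round metrics, and let $o$ lie over $0\in\mathbb C$. Let $f=z$ be the first coordinate, and let $D=0$. Then $T_f(r)=O(\log r)$ and $\Vol(r)=O(r^2)$. The scalar curvature is a positive constant, and $2\mathbb E_o[\tau_r]=\int|z|^2d\pi_r\ge r^2-C$. So $T(r,\RM)$ grows like $r^2$. Hence Theorems \ref{main} and \ref{general} would be false with $T(r,\RM)$ in place of $T_n(r,\RM)$.
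\end{example}

It remains to show that the volume term in Theorem \ref{general} is optimal. We use a lacunary series.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $0\le t<1$ write $x=\log\frac1{1-t}$. Give the unit disc a smooth rotationally symmetric metric $\lambda(|z|)|dz|$ such that
$$\lambda(t)=\frac1{(1-t)x},\qquad t\ge\frac12,$$
and let $o=0$. Then $B(r)=\{|z|<t\}$ with $r=\log x+O(1)$, so the metric is complete. The measure $\pi_r$ is uniform on the circle $|z|=t$, and $\Vol(r)$ is comparable to $e^x/x^2$. Using Lemma \ref{jensen}, we find
\begin{equation}\label{exgeom}
\begin{gathered}
\log\log\Vol(r)=\log x+o(1),\\
T(r,\RM)=-\log\lambda(t)+O(1)=-x+\log x+O(1).
\end{gathered}
\end{equation}

Choose $b$ with $\frac12<b<\min\{1,1-c\}$, and put
$$f(z)=\sum_{j\ge1}j^{-b}z^{100^j}.$$
The coefficients are square summable, so $T_f(r)=\frac12\int\log(1+|f|^2)d\pi_r+O(1)$ is bounded. Hence $T_f(r,K_{\mathbb P^1(\mathbb C)})$ is bounded too.

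On the circle $|z|=t_j:=\exp(-100^{-j})$, the $j$-th term of $zf'(z)$ dominates. Indeed, $(j/(j-l))^b\le2^l$ for $1\le l<j$, so
$$|zf'(z)|\ge j^{-b}100^j\Big(\frac1e-\sum_{l\ge1}50^{-l}-\sum_{l\ge1}100^le^{-100^l}\Big)\ge\frac13\,j^{-b}100^j .$$
The mean of $\log|f'|$ over $|z|=t$ is non-decreasing in $t$, and $x=j\log100+O(1)$ for $t_j\le t\le t_{j+1}$. Therefore
$$N(r,R_f)=\int\log|f'|\,d\pi_r+O(1)\ge x-b\log x-O(1).$$
Together with \eqref{exgeom}, this gives
$$T_f(r,K_{\mathbb P^1(\mathbb C)})+T(r,\RM)+N(r,R_f)\ge(1-b)\log\log\Vol(r)-O(1).$$
Since $1-b>c$, the theorem follows.
\end{proof}

\end{document}
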